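# Prophet Inequalities Whenever Greedy Works: From Price of Anarchy to Posted Prices without the Quadratic Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

Matroids are the set systems on which the greedy algorithm is optimal, and they admit a 2-competitive prophet inequality. We prove the approximate version of this statement. If greedy is a $k$-approximation on a set system and on all of its contractions, that is, if the system is $k$-extendible, then a posted-price mechanism is $O(k)$-competitive against the prophet, even when the arrival order is chosen adaptively. The bound is tight.

Consequently, in binary single-parameter problems, a price of anarchy of $\gamma$ proved by smoothness for the greedy or the welfare-maximizing rule yields an $O(\gamma)$ prophet inequality. Dütting, Feldman, Kesselheim and Lucier proved $O(\gamma^2)$ and asked whether this can be improved. We also show that the assumption on contractions cannot be dropped: without it, greedy can be a 3-approximation while no online algorithm is constant-competitive. Our proof does not use balanced prices. It bounds how much the rest of a random solution reveals about each of its members.

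## 1 Introduction

A freight terminal takes bookings for the coming week. Whether a booking fits depends on cranes, berths, crews and customs slots, and the rules are too tangled to write as a matroid or a packing program. The operator knows only one thing about them: room for a new booking can always be found by giving up a few others. Requests arrive one at a time, their values follow known distributions, and a confirmed booking is final. How much is lost by not knowing the requests in advance?

Prophet inequalities answer such questions by comparing an online algorithm with a prophet who sees all values. The best possible ratio is 2 for a single item [KS77, SC84] and for any matroid [KW12]. For the intersection of $k$ matroids it is $O(k)$ [KW12]. In each case the ratio matches, up to a constant, the guarantee of the offline greedy algorithm.

Dütting, Feldman, Kesselheim and Lucier [DFKL17] investigated how general this pattern is. For binary single-parameter problems they turned smoothness, the standard tool for bounding the price of anarchy, into prophet inequalities. Their reduction squares the guarantee, and they left open whether it has to. We show that it does not, and we show that the one structural assumption they make is needed.

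### 1.1 Example: Cheap Agents before Expensive Ones

A downward-closed family $\mathcal F$ is *$k$-extendible* [Mes06] if the following holds. Whenever $A\subseteq G\in\mathcal F$ and $A+e\in\mathcal F$, we can add $e$ to $G$ after deleting at most $k$ members of $G\setminus A$.

Suppose that many cheap agents arrive first, followed by one expensive agent $f$ drawn from a large pool of candidates. Let $G$ be a feasible set of cheap agents, and serve each of its members independently with probability $\theta$. At most $k$ members of $G$ are in the way of $f$, so $f$ still fits with probability at least $(1-\theta)^k$. This suggests $\theta=1/k$. However, a set $G$ built greedily may already be $k$ times smaller than the prophet's. The two losses multiply to $k^2$.

There are two ways out, and they depend on how often an agent with a high value is actually chosen by the prophet.

- Suppose agents are *abundant*: each has a high value $e^{\Omega(k)}$ times more often than the prophet chooses it. Then we can afford $\theta=1/2$. Only a $2^{-k}$ fraction of the candidates survive, but that is enough.
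- Suppose agents are *scarce*, meaning that this factor is at most $e^{O(k)}$. Then each member of the prophet's solution reveals only $O(k)$ bits about the values of the other agents. A sparse random sample of that solution reveals too little to predict them, and it can be reproduced online. We can then thin the prophet's solution itself, and we never pay for greedy.

The two regimes meet at the same threshold, so together they cover every instance.

### 1.2 A Framework for Online Selection

Suppose for now that agent $e$ has value $w_e$ with probability $x_e$, and value $0$ otherwise. We design a random feasible set $J$ offline and then try to follow it online.

**Key Definition (special case).** Let $\pi_e=\Pr[e\in J\mid J\setminus\{e\}]$. The *attainable value* of $J$ is
$$\operatorname{att}(J)=\sum_e w_e\,\mathbb E\big[\min\{\pi_e,x_e\}\big].$$

An agent loses value in this sum only when the rest of $J$ calls for it with a probability larger than $x_e$. Posted prices achieve the attainable value of any $J$ (Theorem 3.1), so the work lies in constructing $J$.

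**Main Theorem (informal).** Take feasible sets whose weights lie in well-separated ranges. Merge them from light to heavy, and keep a random sample of the result. The attainable value of the sample is its expected weight, minus a term controlled by mutual information.

**Remark 1.1 (Prices and arrival order).** Our prices are dynamic, personalized and randomized. The mechanism does not know the arrival order, which may be chosen by an adversary who has seen everything that has happened so far.

**Remark 1.2 (Computation).** Our results are existential. We do not give a polynomial-time way to compute the conditional probabilities that determine the prices.

### 1.3 A Tight Prophet Inequality for Extendible Systems

**Theorem 1.1.** Every $k$-extendible system admits an $O(k)$-competitive posted-price mechanism. For every $k$ there is a $k$-extendible system on which every online algorithm has ratio $\Omega(k)$.

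The upper bound is the new part. To our knowledge, the best earlier bound for this class is the $O(k^2)$ of [DFKL17]. The class contains intersections of $k$ matroids, $k$-matchoids, matroid $k$-parity constraints, and the independent sets of graphs with no induced $K_{1,k+1}$.

**Composition.** The intersection of a $k_1$-extendible and a $k_2$-extendible system is $(k_1+k_2)$-extendible, since we can delete the union of the two deletion sets. Ratios therefore add up, within a constant factor, for any combination of these constraints.

### 1.4 From Price of Anarchy to Prophet Inequalities

A $(\lambda,\mu)$-smooth mechanism has price of anarchy at most $\max\{\mu,1\}/\lambda$ [ST13]. Write $\gamma=(\mu+1)/\lambda$, which is within a factor 2 of that bound.

**Theorem 1.2.** Suppose that a first-price mechanism with a deterministic monotone allocation rule is $(\lambda,\mu)$-smooth on $\mathcal F$ and on all contractions of $\mathcal F$.

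(a) If the rule is greedy or welfare-maximizing, then $\mathcal F$ admits an $O(\gamma)$-competitive posted-price mechanism. This is tight for both rules.

(b) For any such rule, $\mathcal F$ admits an $O(\gamma^2)$-competitive posted-price mechanism.

The assumption on contractions is the subinstance-closedness assumed in [DFKL17, Appendix I]. It cannot be removed.

**Theorem 1.3.** For infinitely many $n$ there is a set system on $n$ agents on which greedy is a 3-approximation and the first-price greedy mechanism is $(1/2,3)$-smooth, but every online algorithm has ratio $\Omega((\log n)^{1/6})$.

| Assumption | Previous bound | This work |
|---|---|---|
| $k$-extendible | $O(k^2)$ | $\Theta(k)$ |
| Greedy or optimal rule smooth on all contractions | $O(\gamma^2)$ | $\Theta(\gamma)$ |
| Any deterministic monotone rule smooth on all contractions | none known to us | $O(\gamma^2)$ |
| Greedy rule smooth on $\mathcal F$ only | none known to us | no bound in terms of $\gamma$ |

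**Table 1:** Overview of results. The previous bounds are from [DFKL17].

### 1.5 Further Related Work

Linear bounds were known for several subclasses of extendible systems. These include matroid intersections [KW12, FSZ16], hypergraph matchings [CCF+22], matchoids [MNV26], and the intersection of a matroid with a graph constraint [BM19]. Their proofs use the particular structure of each class, and their constants are far better than ours. For matroid intersections the best published lower bound is $\Omega(k/\log k)$ [FPT26]. For arbitrary downward-closed families the ratio grows with $n$ [Rub16, RS26, Zha26].

Several of our ingredients come from earlier work.

- Following a fixed random feasible set through its conditional probabilities is the idea behind stationary contention resolution [ANN26].
- Replacing an acceptance rule by a threshold at the same quantile is standard; see [CHMS10, BHK+24].
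- Greedy on an independent sample is analyzed in [CHMS10, Yan11], and sampling at rate about $1/k$ for extendible systems is used in [FHK17].
- Rubinstein [Rub16] uses the principle that each selection can make only a limited change in the probability of a good outcome. Our Lemma 3.2 is in the same spirit.
- The lower bound in Theorem 1.1 is the instance of [BIK07, KW12].
- The proof of Theorem 1.3 presents geometrically growing values with the smallest first, as in [RS26, FPT26].

## 2 General Model and Notation

**Problem Formulation.** There is a finite set $N$ of agents and a nonempty downward-closed family $\mathcal F\subseteq 2^N$ of feasible sets. The values $v_i\ge0$ are independent, with known distributions and finite means. Let $\mathrm{OPT}=\mathbb E[\max_{S\in\mathcal F}\sum_{i\in S}v_i]$. An online algorithm sees each value on arrival and irrevocably serves or rejects the agent, keeping the served set feasible. Its ratio is $\mathrm{OPT}$ divided by its expected welfare.

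A posted-price mechanism offers each arriving agent a price, with random tie-breaking. The price may depend on the past and on the mechanism's coins. In our upper bounds, an adversary picks the next agent knowing the entire past, but not the values of agents yet to arrive. Our lower bounds use a fixed, known order.

**Extendible Systems.** The *contraction* of $\mathcal F$ by $A\in\mathcal F$ is $\mathcal F/A=\{S\subseteq N\setminus A: S\cup A\in\mathcal F\}$. The family is a *$k$-system* if, for every $S\subseteq N$, every maximal feasible subset of $S$ has at least $1/k$ times the size of any feasible subset of $S$. These are the families on which greedy is a $k$-approximation for all weights [KH78]. The following facts are standard.

**Lemma 2.1.** If $\mathcal F$ is $k$-extendible and $B,X\in\mathcal F$, then at most $k|B\setminus X|$ elements $e\in X$ satisfy $B+e\notin\mathcal F$. Moreover, $\mathcal F$ is $k$-extendible if and only if all of its contractions are $k$-systems.

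*Proof.* Start from $X$ and insert the elements of $B\setminus X$ one at a time, protecting all elements of $B$ already present. Each step deletes at most $k$ elements. The final set is feasible and contains $B$, so every $e\in X$ with $B+e\notin\mathcal F$ has been deleted. This proves the first claim.

If $B$ is maximal in a set containing $X$, the first claim gives $|X|\le|B\cap X|+k|B\setminus X|\le k|B|$. Contractions inherit extendibility, so they are all $k$-systems.

Conversely, let $A\subseteq G\in\mathcal F$, $e\notin G$ and $A+e\in\mathcal F$. Choose a maximal $A'$ with $A\subseteq A'\subseteq G$ and $A'+e\in\mathcal F$, and put $Y=G\setminus A'$. Then
$$\text{in }\mathcal F/A',\text{ both }Y\text{ and }\{e\}\text{ are feasible, and }\{e,y\}\text{ is infeasible for all }y\in Y.\tag{1}$$
So $\{e\}$ is maximal in $Y+e$, which gives $|Y|\le k$. ∎

**Tokens.** For an agent $i$ and an integer $\ell$, the *token* $e=(i,\ell)$ has *level* $\ell$ and weight $w_e=2^\ell$. It is *realized* if $2^\ell\le v_i<2^{\ell+1}$, and $x_e$ denotes the probability of this event. Tokens of the same level are realized independently.

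A set of tokens is feasible if they belong to distinct agents and these agents form a feasible set. If $\mathcal F$ is $k$-extendible, so is this family. Indeed, if the agent of a new token is already present, it suffices to delete its old token.

Let $X^*(\mathbf v)$ be the set of realized tokens of an optimal solution for the profile $\mathbf v$. Put
$$y_e=\Pr[e\in X^*(\mathbf v)],\qquad \operatorname{val}(S)=\sum_{e\in S}w_ey_e .$$
The value of all tokens together is at least $\mathrm{OPT}/2$. We fix a finite set $E$ of tokens, all with $y_e>0$, such that $\operatorname{val}(E)\ge\mathrm{OPT}/3$.

We write $w(S)=\sum_{e\in S}w_e$. Mutual information $\mathrm I(\cdot\,;\cdot)$ and entropy are measured in nats. The *$\theta$-thinning* of a set keeps each member independently with probability $\theta$, using fresh coins.

## 3 A Framework for Online Selection

**Definition 3.1.** For a random feasible set $J\subseteq E$, let $\pi_e=\Pr[e\in J\mid J\setminus\{e\}]$ and $\operatorname{att}(J)=\sum_{e\in E}w_e\,\mathbb E[\min\{\pi_e,x_e\}]$.

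**Theorem 3.1.** For every random feasible set $J$ there is a posted-price mechanism with expected welfare at least $\operatorname{att}(J)$.

*Proof.* Let $J_i$ be the token of agent $i$ in $J$, or $\varnothing$ if there is none. The mechanism simulates $J_i$ when $i$ arrives.

For each token $e$ of $i$, let $p_e$ be the probability that $J_i=e$, conditional on the coordinates simulated so far. Put $a_e=\min\{p_e,x_e\}$ and $a=\sum_e a_e$. Post the price at which $i$ buys with probability exactly $a$.

- If $i$ buys, set $J_i=e$ with probability $a_e/a$.
- Otherwise, set $J_i=e$ with probability $(p_e-a_e)/(1-a)$, and set $J_i=\varnothing$ with the remaining probability.

Given the history, $J_i=e$ has probability $p_e$. So the simulated set has the law of $J$. Every buyer has a token in it, so the served set is feasible.

Among events of probability $a$, the top quantile maximizes the expected value of $v_i$ on the event. One such event consists, for each $e$, of a part of mass $a_e\le x_e$ of the event that $e$ is realized. So agent $i$ contributes at least $\sum_e w_e\,\mathbb E[\min\{p_e,x_e\}]$.

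The same process can be generated in another way. Draw $J$ first. At each arrival, draw the agent's value and purchase from their conditional law given the history and that agent's coordinate of $J$. In this description, the history before $i$ arrives depends on $J$ only through coordinates other than $J_i$. Hence $p_e=\mathbb E[\pi_e\mid\text{history}]$. Jensen's inequality gives $\mathbb E[\min\{p_e,x_e\}]\ge\mathbb E[\min\{\pi_e,x_e\}]$. ∎

The next lemma says that predicting many members of a product set requires information about that set. The information that an element carries about *itself* cancels out. This matters because the probabilities $r_e$ can be arbitrarily small.

**Lemma 3.2.** Let $U$ be finite, and let $R\subseteq U$ contain each $e$ independently with probability $r_e>0$. Let $T\subseteq R$ be a random set and $W$ a finite random variable, jointly distributed with $R$ in any way. Let $S$ be the $\theta$-thinning of $T$. For $\Lambda>1$ put
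$$t_e=\Pr[e\in T\mid S\setminus\{e\},W],\qquad \beta=\sum_{e\in U}\mathbb E\big[t_e\,\mathbb 1\{t_e>\Lambda r_e\}\big].$$
Then for all positive numbers $z_e$,
$$\big((1-\theta)\ln\Lambda-1\big)\,\beta\ \le\ \mathrm I(R;W)+\sum_{e\in U}\Big(\Pr[e\in S]\ln\frac{r_e}{z_e}+z_e\Big).$$

*Proof.* Let $(s,\omega)$ be a possible value of $(S,W)$. Let $D(s,\omega)$ be the set of $e\notin s$ for which $t_e>\Lambda r_e$ at this value. For $\rho\subseteq U$ define
$$M(\rho,s,\omega)=\prod_{e\in s}\frac{\mathbb 1\{e\in\rho\}}{r_e}\ \prod_{e\in D(s,\omega)}\frac{\Lambda^{\mathbb 1\{e\in\rho\}}}{1+(\Lambda-1)r_e}.$$
For fixed $(s,\omega)$, independence gives $\sum_\rho\Pr[R=\rho]\,M(\rho,s,\omega)=1$.

Let $Q(s)=\prod_{e\in s}z_e\big/\prod_{e\in U}(1+z_e)$, which is a distribution on subsets of $U$. Then $\Pr[R=\rho]\Pr[W=\omega]\,Q(s)\,M(\rho,s,\omega)$ has total mass at most 1. Compare it with the true law of $(R,S,W)$. Since relative entropy is nonnegative,
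$$\mathbb E\ln M(R,S,W)\ \le\ \mathrm I(R;W)+\mathbb E\ln\frac{\Pr[S\mid R,W]}{Q(S)}\ \le\ \mathrm I(R;W)+\sum_e\Big(\Pr[e\in S]\ln\frac1{z_e}+z_e\Big).\tag{2}$$

We now bound the left side from below. Since $S\subseteq R$, the first product in $M$ contributes $\sum_e\Pr[e\in S]\ln(1/r_e)$.

For the second product, fix $e$. Let $\mathcal A$ be the event $t_e>\Lambda r_e$, and put $\beta_e=\mathbb E[t_e\mathbb 1_{\mathcal A}]=\Pr[\mathcal A,\ e\in T]$. We have $e\in D(S,W)$ exactly when $\mathcal A$ holds and $e\notin S$. The thinning coin of $e$ is independent of $(T,W,S\setminus\{e\})$, so
$$\Pr[e\in D(S,W),\ e\in R]\ \ge\ \Pr[\mathcal A,\ e\in T,\ e\notin S]\ =\ (1-\theta)\beta_e .$$
Also,
$$\Pr[e\in D(S,W)]\,\ln\big(1+(\Lambda-1)r_e\big)\ \le\ \Lambda r_e\Pr[\mathcal A]\ \le\ \beta_e .$$
So the second product contributes at least $((1-\theta)\ln\Lambda-1)\beta$. Substituting in (2) proves the lemma. ∎

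For the rest of this section the system is $k$-extendible. Call disjoint sets $E^1,\dots,E^m\subseteq E$ *separated blocks* if, whenever $b<b'$, every token of $E^{b'}$ weighs at least $8k$ times as much as every token of $E^b$. Let $U_\ell$ be the set of level-$\ell$ tokens in these blocks. Each $U_\ell$ lies within a single block. We write $G_{\ge\ell}$, $G_{>\ell}$ and $G_{<\ell}$ for the parts of a set $G$ in the indicated levels.

**Lemma 3.3.** Let $G^b\subseteq E^b$ be feasible for each $b$, and let $G=\bigcup_bG^b$. There is a feasible set $H\subseteq G$, determined by $G$, with the following properties.

(a) $w(H)\ge\frac78\,w(G)$.

(b) For each level $\ell$ there is a set $K_\ell\subseteq G\setminus U_\ell$, determined by $G\setminus U_\ell$, such that $H\setminus U_\ell\subseteq K_\ell$ and $|K_\ell\setminus H|\le k|G_{\ge\ell}|$.

*Proof.* Start with the empty set and insert the tokens of $G$ by increasing weight, breaking ties in a fixed order. When inserting $e\in G^b$, protect the tokens of $G^b$ inserted earlier. Together with $e$ they form a feasible set. So we can insert $e$ after deleting at most $k$ tokens, all from earlier blocks. Choose the deleted tokens by a fixed rule that depends only on $e$ and the current set. Let $H$ be the final set.

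Inserting $e$ deletes weight at most $k\cdot w_e/(8k)$, which proves (a).

For (b), let $H'$ be the current set after all of $G_{<\ell}$ has been inserted, and put $K_\ell=H'\cup G_{>\ell}$. The set $H'$ depends only on $G_{<\ell}$. Every token of $K_\ell\setminus H$ was deleted while a token of $G_{\ge\ell}$ was being inserted. ∎

We can now state the framework's main theorem.

**Theorem 3.4.** Let $E^1,\dots,E^m$ be separated blocks, and let $G^b\subseteq E^b$ be random feasible sets with union $G$. Put $g=\mathbb E[w(G)]$. Suppose that for each level $\ell$ there is a random set $R_\ell$ with $G\cap U_\ell\subseteq R_\ell\subseteq U_\ell$, which contains each $e\in U_\ell$ independently with probability $r_e>0$.

Choose $\theta\in(0,1)$, $\Lambda>1$ and numbers $0<z_e\le r_e$ such that $c:=(1-\theta)\ln\Lambda-1>0$ and $\theta\Lambda r_e\le x_e$ for all tokens in the blocks. Then some posted-price mechanism has expected welfare at least
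$$\theta\Big(\tfrac78\,g-\frac{\mathcal I_1+\mathcal I_2+\mathcal I_3}{c}\Big),$$
where
$$\mathcal I_1=\sum_\ell2^\ell\,\mathrm I(R_\ell;G\setminus U_\ell),\qquad \mathcal I_2=2kg\ln\frac1{1-\theta},\qquad \mathcal I_3=\sum_ew_e\Big(\theta\Pr[e\in G]\ln\frac{r_e}{z_e}+z_e\Big).$$

*Proof.* Let $H$ be as in Lemma 3.3, and let $J$ be its $\theta$-thinning. For each level $\ell$ we apply Lemma 3.2 with
$$R=R_\ell,\qquad T=H\cap U_\ell,\qquad S=J\cap U_\ell,\qquad W=W_\ell:=J\setminus U_\ell .$$
Let $\beta_\ell$ be the resulting value of $\beta$.

**Value bound:** For $e\in U_\ell$ we have $\pi_e=\theta t_e$, because the coin of $e$ is independent of $H$ and of $J\setminus\{e\}$. If $t_e\le\Lambda r_e$, then $\pi_e\le x_e$. Since $\mathbb E[t_e]=\Pr[e\in H]$,
$$\operatorname{att}(J)\ \ge\ \theta\Big(\mathbb E[w(H)]-\sum_\ell2^\ell\beta_\ell\Big)\ \ge\ \theta\Big(\tfrac78\,g-\sum_\ell2^\ell\beta_\ell\Big).\tag{3}$$

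**Information bound:** Given $(G,R_\ell)$, the set $W_\ell$ is a $\theta$-thinning of $H\setminus U_\ell\subseteq K_\ell$. Its relative entropy from a $\theta$-thinning of $K_\ell$ is exactly $|K_\ell\setminus H|\ln\frac1{1-\theta}$. The latter law depends only on $K_\ell$, so
$$\mathrm I(R_\ell;W_\ell\mid K_\ell)\ \le\ \mathrm I(G,R_\ell;W_\ell\mid K_\ell)\ \le\ \mathbb E|K_\ell\setminus H|\,\ln\frac1{1-\theta}.$$
By the chain rule and Lemma 3.3(b),
$$\mathrm I(R_\ell;W_\ell)\ \le\ \mathrm I(R_\ell;G\setminus U_\ell)+k\,\mathbb E|G_{\ge\ell}|\,\ln\frac1{1-\theta}.$$

**Combination:** Summing a geometric series for each token gives $\sum_\ell2^\ell|G_{\ge\ell}|\le2w(G)$. Also $\Pr[e\in J]\le\theta\Pr[e\in G]$ and $\ln(r_e/z_e)\ge0$. Lemma 3.2 therefore yields
$$c\sum_\ell2^\ell\beta_\ell\le\mathcal I_1+\mathcal I_2+\mathcal I_3 .$$
Substitute this in (3) and apply Theorem 3.1. ∎

## 4 A Tight Prophet Inequality for Extendible Systems

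In this section we prove Theorem 1.1. A $k$-extendible system is $k'$-extendible for every $k'\ge k$, so for the upper bound we may assume $k\ge2^{11}$. Put $s=\lceil\log_2(8k)\rceil$. Then $8k\le2^s<16k$ and $s\le2\ln k$.

Call a token *scarce* if $x_e\le\exp(200k)\,y_e$, and *abundant* otherwise. Let $V_{\rm sc}$ and $V_{\rm ab}$ be the values of these two parts of $E$. They sum to at least $\mathrm{OPT}/3$.

**Scarce Tokens.** Here we thin the prophet's own solution, using an independent copy for each level. Keeping the levels separated costs a factor $\Theta(\log k)$. We recover this factor because Lemma 3.2 allows a thinning rate of order $(\log k)/k$.

**Proposition 4.1.** Some posted-price mechanism has expected welfare at least $V_{\rm sc}/(6000k)$.

*Proof.* Choose the residue class of levels modulo $s$ in which the scarce tokens have the largest value. Call this value $V$, so that $V\ge V_{\rm sc}/s$. For each level $\ell$ in the class, let the scarce tokens of that level form one block $U_\ell$. These blocks are separated.

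Draw an independent value profile $\mathbf v^\ell$ for each block. Let $R_\ell$ be the set of tokens of $U_\ell$ realized in $\mathbf v^\ell$, and let the block's feasible set be $X^*(\mathbf v^\ell)\cap U_\ell$. Then $r_e=x_e$, $\Pr[e\in G]=y_e$ and $g=V$. We apply Theorem 3.4 with
$$\theta=\frac{\ln k}{2000k},\qquad\Lambda=\frac1\theta,\qquad z_e=\theta y_e .$$

The blocks are independent, so $\mathcal I_1=0$. Since $\theta\le1/2$, we have $\mathcal I_2\le4\theta kV$. By scarcity, and because $\ln(1/\theta)\le k$,
$$\mathcal I_3\ \le\ \theta V\big(200k+\ln(1/\theta)+1\big)\ \le\ 202\,\theta kV .$$
The three terms sum to at most $206\,\theta kV=0.103\,V\ln k$.

On the other hand $1/\theta\ge2000\sqrt k$, so $c\ge\ln(1/\theta)-2\ge\frac12\ln k$. The welfare is therefore at least
$$\theta\,(0.875-0.206)\,V\ \ge\ \frac23\cdot\frac{\ln k}{2000k}\cdot\frac{V_{\rm sc}}{2\ln k}\ =\ \frac{V_{\rm sc}}{6000k}.\qquad∎$$

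**Abundant Tokens.** Here we run greedy on a sample and thin by one half. We have no logarithmic factor to spare, so each block contains many levels.

**Proposition 4.2.** Some posted-price mechanism has expected welfare at least $V_{\rm ab}/(14k)$.

*Proof.* Cut the levels into intervals of $s$ consecutive integers. Keep either the even-numbered or the odd-numbered intervals, whichever have more abundant value. Call this value $V$, so that $V\ge V_{\rm ab}/2$. The abundant tokens of each kept interval form a block $E^b$. These blocks are separated, and weights within a block differ by a factor less than $8k$.

Let $R$ contain each token of the blocks independently with probability $r_e=y_e/k$, and put $R_\ell=R\cap U_\ell$. Let $G^b$ be the greedy solution on $R\cap E^b$, scanning the tokens in a fixed order of non-increasing weight.

We first claim that
$$g\ \ge\ V/(2k).\tag{4}$$
Let $q_e$ be the probability that $e$ can be added to the greedy solution when its turn comes. This event is independent of whether $e\in R$. Fix a prefix $P$ of the scanning order in $E^b$, and put $B=G^b\cap P$. Then
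$$\sum_{e\in P}y_eq_e=k\,\mathbb E|B| .$$
If $e\in P$ cannot be added at its turn, then $B+e$ is infeasible. Applying Lemma 2.1 to $B$ and an independent copy of $X^*(\mathbf v)$ gives
$$\sum_{e\in P}y_e(1-q_e)\le k\,\mathbb E|B| .$$
Hence $\sum_{e\in P}y_e\le2k\,\mathbb E|B|$ for every prefix. Summation by parts gives $\operatorname{val}(E^b)\le2k\,\mathbb E[w(G^b)]$, and (4) follows.

Now apply Theorem 3.4 with $\theta=1/2$, $\Lambda=\exp(200k)$ and $z_e=r_e$. Abundance gives $\theta\Lambda r_e\le x_e$, and $c=100k-1\ge99k$.

To bound $\mathcal I_1$, suppose $U_\ell\subseteq E^b$. The set $R\setminus U_\ell$ is independent of $R_\ell$. Given $R\setminus U_\ell$, the set $G\setminus U_\ell$ is described by one bit for each sampled token of $E^b\setminus U_\ell$. Therefore
$$\mathrm I(R_\ell;G\setminus U_\ell)\ \le\ (\ln2)\,\mathbb E|R\cap E^b|\ =\ \frac{\ln2}{k}\sum_{e\in E^b}y_e .$$
The sum of $2^\ell$ over the levels of $E^b$ is at most $16k\,w_e$ for every $e\in E^b$. So $\mathcal I_1\le16V\ln2$.

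We also have $\mathcal I_2=2kg\ln2$ and $\mathcal I_3=V/k$. By (4), the three terms sum to at most $(34k\ln2+2)\,g\le26kg$. The welfare is therefore at least
$$\frac12\Big(\frac78-\frac{26}{99}\Big)g\ \ge\ 0.3\,g\ \ge\ \frac{0.3\,V_{\rm ab}}{4k}\ \ge\ \frac{V_{\rm ab}}{14k}.\qquad∎$$

*Proof of Theorem 1.1.* The better of the two mechanisms has welfare at least
$$\frac{V_{\rm sc}+V_{\rm ab}}{6014k}\ \ge\ \frac{\mathrm{OPT}}{20000k}.$$

For the lower bound we use the instance of [BIK07, KW12]. There are $k^k$ disjoint groups of $k$ agents, and a set is feasible if it lies within one group. All feasible sets have size at most $k$, so the system is $k$-extendible. Each value is 1 with probability $1/k$ and 0 otherwise.

With probability at least $1-1/e$, some group consists entirely of ones. So $\mathrm{OPT}\ge(1-1/e)k$. Once an online algorithm serves an agent, it can gain only from the later members of that agent's group. Its expected welfare is therefore at most 2. ∎

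## 5 From Price of Anarchy to Prophet Inequalities

An allocation rule $f$ maps bids to a feasible set of winners. It is *monotone* if a winner who raises her bid still wins. The *critical value* $\tau_i(\mathbf b_{-i})$ is the infimum of the winning bids of agent $i$. In the first-price mechanism, winners pay their bids.

Write $\mathbf b(S)=\sum_{i\in S}b_i$. The mechanism is *$(\lambda,\mu)$-smooth* [ST13] if for all values $\mathbf v$ there are deviations $b_i'=b_i'(\mathbf v,b_i)$ such that, for all bids $\mathbf b$, the utilities satisfy
$$\sum_iu_i(b_i',\mathbf b_{-i})\ \ge\ \lambda\max_{X\in\mathcal F}\mathbf v(X)-\mu\,\mathbf b(f(\mathbf b)).$$

A monotone rule is *$\gamma$-permeable* if
$$\sum_{i\in X}\tau_i(\mathbf b_{-i})\ \le\ \gamma\,\mathbf b(f(\mathbf b))\qquad\text{for all }\mathbf b\text{ and all }X\in\mathcal F.\tag{5}$$

We use the following result of Dütting and Kesselheim [DK15], which is also proved in [DFKL17, Appendix I]: *if the first-price mechanism with a monotone rule is $(\lambda,\mu)$-smooth, then the rule satisfies (5) with $\gamma=(\mu+1)/\lambda$.*

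Conversely, (5) implies $(1/2,\gamma)$-smoothness, because bidding $v_i/2$ gives utility at least $\max\{0,\,v_i/2-\tau_i\}$.

### 5.1 Smoothness on All Contractions

**Lemma 5.1.** Suppose that every contraction of $\mathcal F$ has a $\gamma$-permeable deterministic monotone rule. Then $\mathcal F$ is $\lceil\gamma^2\rceil$-extendible. If the rules are greedy or welfare-maximizing, then $\mathcal F$ is $\lceil\gamma\rceil$-extendible.

*Proof.* Take $A'$, $e$ and $Y$ as in (1), and work in $\mathcal F/A'$. We must bound $|Y|$, and we may assume $Y\neq\emptyset$. Let $e$ bid 1 and let all others bid 0. By (5), the critical values of the agents in $Y$ sum to at most $\gamma$.

Under the greedy rule or the welfare-maximizing rule, an agent $y\in Y$ cannot win with a bid below 1, because it conflicts with $e$. Hence $|Y|\le\gamma$.

Under an arbitrary rule, some $y\in Y$ has critical value at most $\gamma/|Y|$. Raise the bid of $y$ to any $t>\gamma/|Y|$. Now $y$ wins, so $e$ loses and has critical value at least 1. The winning bids sum to $t$. Applying (5) to $X=\{e\}$ gives $1\le\gamma t$. Letting $t$ decrease to $\gamma/|Y|$ yields $|Y|\le\gamma^2$. ∎

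*Proof of Theorem 1.2.* Both upper bounds follow from the result of Dütting and Kesselheim, Lemma 5.1 and Theorem 1.1.

For tightness, take the lower-bound instance from Section 4. In every contraction, and under either rule, the critical value of an agent who can be served is at most the total winning bid. Feasible sets have at most $k$ members, so (5) holds with $\gamma=k$. The mechanisms are thus $(1/2,k)$-smooth, while every online algorithm has ratio $\Omega(k)$. ∎

### 5.2 Smoothness without Contractions

**Lemma 5.2.** On a $k$-system, the first-price greedy mechanism is $(1/2,k)$-smooth.

*Proof.* Fix bids $\mathbf b$, a feasible set $X$ and a threshold $t>0$. Let $G_t$ be the set of winners who bid at least $t$, and let $X_t=\{i\in X:\tau_i>t\}$.

Consider $i\in X_t\setminus G_t$. Removing $i$ from the auction does not change $G_t$. Agent $i$ loses with some bid above $t$, so it is blocked by a subset of $G_t$. Hence $G_t$ is maximal in $G_t\cup X_t$, and $|X_t|\le k|G_t|$. Integrating over $t$ gives (5) with $\gamma=k$. ∎

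Theorem 1.3 follows from Lemma 5.2 and the next proposition, which is proved in Appendix A.

**Proposition 5.3.** For every $L\ge2$ there is a 3-system with $\exp(O(L^5\log L))$ agents, together with independent values and an arrival order, on which every online algorithm has ratio at least $L/10$.

## 6 Conclusions and Open Problems

For binary single-parameter problems, a factor-$k$ guarantee for greedy on all contractions gives a prophet inequality with ratio $O(k)$, and this is tight. The same guarantee on the original system alone gives no bound in terms of $k$. This settles the question of [DFKL17] about the loss in their single-parameter reductions.

Our results do not settle the other main questions raised in that paper. In particular, they do not improve the $O(k)$ bound for intersections of $k$ matroids. Our constant is also large, and the mechanism is not efficient. It would be interesting to obtain a small constant, or a polynomial-time mechanism.

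The split into scarce and abundant tokens uses the fact that each agent has a single outcome to win. We do not know whether the ratio remains $O(k)$ when agents choose among several outcomes. Nor do we know whether $O(k)$ is possible against the ex-ante relaxation. Finally, we do not know whether the quadratic bound in Theorem 1.2(b) is tight for arbitrary allocation rules.

## A A 3-System without a Constant Prophet Inequality

In this appendix we prove Proposition 5.3.

**Construction.** Put $s=L^3$ and $D=(2sL)^2$. Take a complete $D$-ary tree of height $L$, whose leaves have height 0.

A *pattern* at a node $u$ of height $h$ is a list of $sh$ ordered pairs of descendants of $u$. It has $s$ pairs at each of the heights $0,\dots,h-1$, and its $2sh$ nodes must lie in distinct child subtrees of $u$. A leaf has one pattern, the empty one.

There is one agent for each node and each pattern at that node. A set of agents *occupies* the nodes of its members. The set is feasible if

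- it has at most one agent at each node, and
- no member's pattern contains a pair of two occupied nodes.

This family is downward-closed. There are at most $2D^L\cdot D^{2sL^2}=\exp(O(L^5\log L))$ agents.

A node of height $h$ has *weight* $D^{h-L}$, so each height has total weight 1. Each agent is independently *active* with probability one over the number of patterns at its node. An active agent's value is the weight of its node, and all other values are 0. Agents arrive by increasing height.

**The family is a 3-system.** Let $B$ be a maximal feasible subset of a set $S$, and let $X\subseteq S$ be feasible. The agents of $X$ sit at distinct nodes, and at most $|B|$ of these nodes are occupied by $B$.

Consider an agent of $X$ at a node $v$ not occupied by $B$. By maximality it cannot be added to $B$, so one of two cases holds.

*Case 1: Its own pattern has a pair occupied by $B$.* Then $v$ is the lowest common ancestor of two nodes occupied by $B$. There are at most $|B|$ such nodes $v$.

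*Case 2: Some member of $B$, at a node $u$, has a pair $\{v,a\}$ with $a$ occupied by $B$.* Charge $v$ to the first occupied node $c$ after $u$ on the path from $u$ down to $a$. The node $c$ determines $u$, which is its nearest occupied proper ancestor. It then determines $a$, the only node of that member's pattern in the child subtree of $u$ containing $c$. Finally, $a$ determines its partner $v$. So there are at most $|B|$ such nodes $v$.

In total, $|X|\le3|B|$.

**The prophet's value.** Choose one active agent at every node that has one. The expected total weight is at least $(1-1/e)(L+1)$. Then discard every chosen agent whose node occurs in the pattern of a chosen agent. The remaining set is feasible.

A pattern at height $h$ causes the loss of weight at most
$$2s\sum_{i<h}D^{i-L}\ \le\ \frac{4s}{D}\,D^{h-L}\ \le\ \frac12\,D^{h-L}.$$
So at least half of the chosen weight remains, and $\mathrm{OPT}\ge0.3(L+1)$.

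**The online value.** We may assume that the algorithm serves only active agents. Consider a node $u$ of height $h$. For $i<h$, let $\phi_i$ be the fraction of its height-$i$ descendants that the algorithm occupies. Put $\Phi^-(u)=\sum_{i<h}\phi_i$. This quantity is determined before the agents at $u$ arrive.

Suppose $\Phi^-(u)\ge1$. Then $\phi_i\ge1/L$ for some $i$. Draw a list of $sh$ pairs by choosing each descendant independently and uniformly at the prescribed height. The list is a pattern with probability at least $1-\binom{2sh}{2}/D\ge1/2$. It has no occupied pair with probability at most
$$(1-\phi_i^2)^s\le e^{-L}.$$
So at most a $2e^{-L}$ fraction of the agents at $u$ can be served. The probability that one of them is active is at most $2e^{-L}$.

Call $u$ *lucky* if it is occupied and $\Phi^-(u)\ge1$. We have shown that each node is lucky with probability at most $2e^{-L}$, and leaves are never lucky.

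Let $\Phi(u)$ be the weight of the occupied nodes in the subtree of $u$, divided by the weight of $u$. Define $\Psi(u)$ in the same way for lucky nodes. The average of $\Phi$ over the children of $u$ is $\Phi^-(u)$. We claim that
$$\Phi(u)\le2+\Psi(u).$$
If $\Phi^-(u)<1$, then $\Phi(u)<2$. Otherwise $u$ is occupied exactly when it is lucky, and the claim follows by averaging the induction hypothesis over the children of $u$.

The welfare equals $\Phi(\text{root})$, so its expectation is at most $2+2Le^{-L}\le3$. The ratio is therefore at least $L/10$. ∎
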